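# A short proof of global well-posedness for the axisymmetric Euler–Boussinesq system in critical Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the three-dimensional Euler–Boussinesq system with heat diffusion has a unique global solution for axisymmetric data without swirl in $B^{5/2}_{2,1}\times B^{1/2}_{2,1}$. This contains a theorem of Sulaiman and removes its integrability and moment hypotheses on the density. The proof rests on an $L^2$ energy estimate for $\partial_r\rho/r$ and on a logarithmic inequality of Beale–Kato–Majda type which, for axisymmetric fields, holds at critical regularity.

## 1. Introduction

We consider, on $\mathbb R_+\times\mathbb R^3$, the system

$$
\partial_tv+v\cdot\nabla v+\nabla P=\rho e_z,\qquad
\partial_t\rho+v\cdot\nabla\rho=\Delta\rho,\qquad
\operatorname{div}v=0. \tag{1}
$$

In cylindrical coordinates $(r,\theta,z)$, we call $(v,\rho)$ *axisymmetric* if $v=v^r(r,z)e_r+v^z(r,z)e_z$ and $\rho=\rho(r,z)$. Thus the term includes the absence of swirl. In this case $\omega=\operatorname{curl}v=\omega^\theta e_\theta$, and we set

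$$
\zeta=\frac{\omega^\theta}{r},\qquad g=\frac{\partial_r\rho}{r}.
$$

The vorticity equation gives

$$
(\partial_t+v\cdot\nabla)\omega=\frac{v^r}{r}\,\omega-\partial_r\rho\,e_\theta,\qquad
(\partial_t+v\cdot\nabla)\zeta=-g. \tag{2}
$$

**Theorem.** *Let $(v_0,\rho_0)\in B^{5/2}_{2,1}\times B^{1/2}_{2,1}$ be axisymmetric, with $\operatorname{div}v_0=0$. Then (1) has a unique global solution with these data such that*

$$
v\in C(\mathbb R_+;B^{5/2}_{2,1}),\qquad
\rho\in C(\mathbb R_+;B^{1/2}_{2,1})\cap L^1_{\rm loc}(\mathbb R_+;\mathrm{Lip}). \tag{3}
$$

*It is axisymmetric and has the following properties.*

*(a) $\rho\in L^1_{\rm loc}(\mathbb R_+;B^{5/2}_{2,1})$ and $\|\zeta(t)\|_{L^{3,1}}\le C_0(1+t)^2$, where $C_0$ depends only on the norm of the data.*

*(b) If $\rho_0\in L^p$ with $1\le p<\infty$, then $\rho\in C(\mathbb R_+;L^p)$.*

*(c) If $r^2\rho_0\in L^2$, then $r^2\rho\in C(\mathbb R_+;L^2)$.*

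The exponent in (b) has to be finite, here and in the results quoted below: continuity in $L^\infty$ at $t=0$ would force $\rho_0$ to be continuous.

### Previous results

For the Euler equations ($\rho=0$), global regularity goes back to Ukhovskii and Yudovich [UY]. Shirota and Yanagisawa [SY] proved it in $H^s$, $s>5/2$. Danchin [D] worked with $\zeta$ in the Lorentz space $L^{3,1}$, and Abidi, Hmidi and Keraani [AHK] treated the critical Besov spaces. See [DJ] for recent results in an endpoint Sobolev space.

For (1), Hmidi and Rousset [HR] proved global well-posedness in $H^s\times H^{s-2}$, $s>5/2$, assuming also that

$$
\rho_0\in L^p\ \text{ for some }p>6,\qquad r^2\rho_0\in L^2. \tag{4}
$$

They remarked that the moment condition is probably technical. Sulaiman [S] reached $B^{5/2}_{2,1}\times B^{1/2}_{2,1}$, again under (4). The conclusions of her theorem are existence and uniqueness in the class (3), together with (b) and (c). Her proof, the only one I know of, has two difficult parts.

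1. **The bound on $\|\zeta\|_{L^{3,1}}$.** This is imported from [HR]. It uses the corrected unknown $\zeta+\frac{\partial_r}{r}\Delta^{-1}\rho$, a paradifferential estimate of $[\frac{\partial_r}{r}\Delta^{-1},v\cdot\nabla]$ in Lorentz spaces, moment estimates, a De Giorgi–Nash iteration, and a logarithmic Besov estimate for $(x_1,x_2)\rho$. The resulting bound is doubly exponential in time.

2. **The passage from $\|\omega\|_{L^\infty}$ to $\|\nabla v\|_{L^\infty}$.** The usual Beale–Kato–Majda inequality needs more than critical regularity. Following [AHK], the vorticity is therefore split into infinitely many solutions of linear equations, and each is estimated in $L^\infty$, $B^{-1}_{\infty,\infty}$ and $B^1_{\infty,1}$.

### What is new

The first part is replaced by the energy inequality

$$
\frac{d}{dt}\|g\|_{L^2}^2+\|\nabla g\|_{L^2}^2\le C\|\zeta\|_{L^{3,1}}^2\|\nabla\rho\|_{L^2}^2 .
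$$

Together with (2) it closes at once, because $\|\nabla\rho\|_{L^2}^2$ is integrable in time (Proposition 3).

The second part is replaced by an inequality at fixed time (Lemma 2):

$$
\|\nabla v\|_{L^\infty}\le C\Big(1+\|\zeta\|_{L^{3,1}}+\|\omega\|_{L^\infty}\log\big(2+\|\nabla\omega\|_{L^3}\big)\Big).
$$

At scales larger than the distance to the axis, $\zeta$ controls $\nabla v$. At smaller scales the field is essentially two-dimensional, and $W^{1,3}$ embeds in a Hölder space.

The removal of (4) and the quadratic bound in (a) are by-products. The remaining ingredients are known and are credited where they appear. The proof assumes only textbook analysis: Sobolev, Morrey, Moser, Bernstein and rearrangement inequalities, the Biot–Savart law, the heat equation, and the $L^3$ boundedness of the Riesz transforms.

## 2. Notation

We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^3)$, and $A\lesssim B$ for $A\le CB$ with an absolute constant $C$.

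The Lorentz norm is $\|F\|_{3,1}=\int_0^\infty s^{-2/3}F^*(s)\,ds$, where $F^*$ is the decreasing rearrangement of $|F|$. It is invariant under measure-preserving changes of variables, and

$$
\|F\|_3+\big\||x|^{-2}*|F|\big\|_\infty\lesssim\|F\|_{3,1}\lesssim\|F\|_2^{1/2}\|\nabla F\|_2^{1/2}. \tag{5}
$$

The convolution bound is the Hardy–Littlewood rearrangement inequality. For the last bound, split the integral at $s=a$ to get $\|F\|_{3,1}\lesssim a^{1/6}\|F\|_6+a^{-1/6}\|F\|_2$, optimize in $a$, and use $\|F\|_6\lesssim\|\nabla F\|_2$.

Let $\Delta_j=h_j*$, $j\ge-1$, be the usual radial Littlewood–Paley blocks [BCD, Chapter 2]. We abbreviate $B^s=B^s_{2,1}$, so that $\|F\|_{B^s}=\sum_j2^{js}\|\Delta_jF\|_2$. Applying Bernstein's inequality and (5) to each block gives

$$
\|F\|_{H^2}+\|F\|_{W^{1,\infty}}+\|\nabla^2F\|_{3,1}\lesssim\|F\|_{B^{5/2}}. \tag{6}
$$

Put $D=r^{-1}\partial_r$, so that $g=D\rho$. For an axisymmetric scalar $F$ we have $(e_\theta\cdot\nabla)\nabla F=(DF)e_\theta$. Likewise $(e_\theta\cdot\nabla)\omega=-\zeta e_r$. Hence, pointwise,

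$$
|DF|\le|\nabla^2F|,\qquad|\zeta|\le|\nabla\omega|. \tag{7}
$$

A solution is called *smooth* if it is $C^1$ in time with values in $H^\infty=\bigcap_mH^m$. For an axisymmetric pair in $H^\infty$, the quotients $g=\partial_1\rho/x_1$, $\zeta=\omega_2/x_1$ and $v^r/r=v_1/x_1$ also lie in $H^\infty$. Indeed, each numerator $F$ is odd in $x_1$, so $F/x_1=\int_0^1(\partial_1F)(sx_1,x_2,z)\,ds$ and $\|F/x_1\|_{H^m}\le C_m\|F\|_{H^{m+1}}$. This justifies the integrations by parts below.

## 3. Two consequences of the Biot–Savart law

In this section $v\in H^\infty$ is axisymmetric and divergence free.

The first lemma is known. Its first bound is from [SY, D]. The second is equivalent to an estimate of Miao and Zheng [MZ], whose method we follow.

**Lemma 1.** $\quad\|v^r/r\|_\infty\lesssim\|\zeta\|_{3,1}\quad$ *and* $\quad\|Dv^z\|_3\lesssim\|\zeta\|_3$.

*Proof.* We have $v=\operatorname{curl}A$, where $A=\frac1{4\pi|x|}*\omega$ and $\omega(y)=\zeta(y)\,e_z\times y$. Suppose first that $\zeta$ has compact support, and define the axisymmetric functions

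$$
H=\frac{|x|}{4\pi}*\zeta,\qquad f=\frac1{4\pi|x|}*\zeta=\tfrac12\Delta H .
$$

Writing $y=x-(x-y)$ in the integral for $A$ gives

$$
A=e_z\times(xf-\nabla H)=(rf-\partial_rH)\,e_\theta .
$$

Taking the curl, we get $v^r=-r\partial_zf+\partial_r\partial_zH$ and $v^z=r\partial_rf+\partial_z^2H$. Therefore

$$
v^r/r=-\partial_zf+D\partial_zH,\qquad Dv^z=(\partial_1^2+\partial_2^2)f+D\partial_z^2H .
$$

By (7),

$$
|v^r/r|\lesssim|\nabla^3H|\lesssim|x|^{-2}*|\zeta|,\qquad|Dv^z|\lesssim|\nabla^4H| .
$$

The first bound now follows from (5). Since $\Delta^2H=-2\zeta$ and $\nabla^4H\in L^2$, the entries of $\nabla^4H$ are fourfold Riesz transforms of $-2\zeta$. This gives the second bound.

In general, apply this to the Biot–Savart field $v_R$ of $\chi(x/R)\omega$, where $0\le\chi\le1$ is a smooth radial cutoff equal to $1$ near the origin. By Plancherel's theorem $\nabla v_R\to\nabla v$ in $L^2$ as $R\to\infty$, and hence $v_R\to v$ in $L^6$. Pass to a subsequence along which both converge almost everywhere, and use Fatou's lemma. ∎

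The next proof combines the three-region splitting of [BKM] and the far-field bound of [SY] with Morrey's inequality in the meridian plane.

**Lemma 2.** $\quad\|\nabla v\|_\infty\lesssim1+\|\zeta\|_{3,1}+\|\omega\|_\infty\log(2+\|\nabla\omega\|_3)$.

*Proof.* By the Biot–Savart law [MB, §2.4],

$$
|\nabla v(x)|\lesssim|\omega(x)|+\Big|\,\mathrm{p.v.}\!\int\mathcal K(x-y)\,\omega(y)\,dy\,\Big|,
$$

where $\mathcal K$ is smooth away from $0$, homogeneous of degree $-3$, and has mean zero on spheres centered at $0$. By continuity we may assume that $x$ is at distance $r>0$ from the axis. Let $0<\varepsilon\le1/2$, and split the integral into three regions.

*The region $|x-y|\ge r/2$.* The distance from $y$ to the axis is at most $r+|x-y|\le3|x-y|$. So $|\omega(y)|\le3|x-y|\,|\zeta(y)|$, and by (5) the contribution is $\lesssim\|\zeta\|_{3,1}$.

*The region $\varepsilon r\le|x-y|<r/2$.* The contribution is $\lesssim\|\omega\|_\infty\log(1/\varepsilon)$.

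*The region $|x-y|<\varepsilon r$.* Let $Q$ be the disc of radius $r/2$ in the meridian half-plane, centered at the point $(r,z)$ that represents $x$. The volume element is $2\pi r'\,dr'dz'$, and $r'\ge r/2$ on $Q$. Hence

$$
\int_Q|\nabla\omega^\theta|^3\,dr'dz'\lesssim r^{-1}\|\nabla\omega\|_3^3 .
$$

Morrey's inequality on a planar disc states that $|F(a)-F(b)|\lesssim|a-b|^{1/3}\|\nabla F\|_{L^3(Q)}$, with a constant independent of the radius. Apply it to $\omega^\theta$, and use $|e_\theta(y)-e_\theta(x)|\le2|x-y|/r$. This yields

$$
|\omega(y)-\omega(x)|\lesssim\Big(\frac{|x-y|}{r}\Big)^{1/3}\big(\|\nabla\omega\|_3+\|\omega\|_\infty\big).
$$

Since $\mathcal K$ has mean zero, we may replace $\omega(y)$ by $\omega(y)-\omega(x)$ in this region. Its contribution is therefore $\lesssim\varepsilon^{1/3}(\|\nabla\omega\|_3+\|\omega\|_\infty)$.

Now choose $\varepsilon=(2+\|\nabla\omega\|_3)^{-3}$. ∎

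## 4. The bound on $\zeta$

Let $(v,\rho)$ be a smooth axisymmetric solution on $[0,T]$, and put $\mu=\|\rho(0)\|_2$. Multiplying the density equation by $\rho$ gives

$$
2\int_0^T\|\nabla\rho\|_2^2\,dt\le\mu^2. \tag{8}
$$

**Proposition 3.** *For $0\le t_0\le T$,*

$$
Z:=\sup_{t_0\le t\le T}\|\zeta(t)\|_{3,1}\lesssim\|\zeta(t_0)\|_{3,1}+T^{1/2}\mu^{1/4}\|g(t_0)\|_2^{3/4}+T^2\mu^4 .
$$

*Proof.* Since $\partial_r\rho=rg$, we have

$$
v\cdot\nabla\rho=rv^rg+v^z\partial_z\rho,\qquad\Delta\rho=r\partial_rg+2g+\partial_z^2\rho .
$$

Applying $D$ to the density equation therefore gives

$$
\partial_tg+v\cdot\nabla g-\Delta g-\frac2r\partial_rg=-\frac{\partial_r(rv^r)}{r}\,g-(Dv^z)\,\partial_z\rho .
$$

Multiply by $g$ and integrate, with $dx=2\pi r\,dr\,dz$. As in the classical estimate for the axisymmetric Navier–Stokes equations [UY], the singular drift has a favorable sign:

$$
-\int\frac2r\,g\,\partial_rg\,dx=2\pi\int_{\mathbb R}g^2\big|_{r=0}\,dz\ge0 .
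$$

In the first term on the right, integrate by parts and use $rg=\partial_r\rho$ again:

$$
-\int\frac{\partial_r(rv^r)}{r}\,g^2\,dx=2\int v^rg\,\partial_rg\,dx=2\int\frac{v^r}{r}\,\partial_r\rho\,\partial_rg\,dx .
$$

Both terms on the right now contain a first derivative of $\rho$. By Hölder's inequality, Lemma 1 and Sobolev's inequality,

$$
\begin{aligned}
\frac12\frac d{dt}\|g\|_2^2+\|\nabla g\|_2^2
&\le2\|v^r/r\|_\infty\|\nabla\rho\|_2\|\nabla g\|_2+\|Dv^z\|_3\|\nabla\rho\|_2\|g\|_6\\
&\lesssim\|\zeta\|_{3,1}\|\nabla\rho\|_2\|\nabla g\|_2 .
\end{aligned}
$$

Absorb $\|\nabla g\|_2$ by Young's inequality, integrate in time and use (8):

$$
\Big(\int_{t_0}^T\|\nabla g\|_2^2\,dt\Big)^{1/2}\lesssim\|g(t_0)\|_2+\mu Z. \tag{9}
$$

Another integration by parts in $r$ gives

$$
\|g\|_2^2=-\int rg\,\partial_rg\,dx\le\|\nabla\rho\|_2\|\nabla g\|_2 .
$$

So (5) yields $\|g\|_{3,1}\lesssim\|\nabla\rho\|_2^{1/4}\|\nabla g\|_2^{3/4}$.

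Finally, integrate the equation for $\zeta$ in (2) along the measure-preserving flow of $v$. By Hölder's inequality in time, (8) and (9),

$$
Z\le\|\zeta(t_0)\|_{3,1}+\int_{t_0}^T\|g\|_{3,1}\,dt
\le\|\zeta(t_0)\|_{3,1}+CT^{1/2}\mu^{1/4}\big(\|g(t_0)\|_2+\mu Z\big)^{3/4}.
$$

Since $Z<\infty$ and $CT^{1/2}\mu Z^{3/4}\le\frac12Z+C'T^2\mu^4$, the claim follows. ∎

## 5. Standard estimates

This section does not use axisymmetry. Its contents are standard (compare [MB, Chapter 3] and [BCD, Chapters 2 and 3]), and we recall the arguments. Write $u=(v,\rho)$.

**Stability.** Any two solutions $u_1,u_2$ with the regularity (3) on $[0,T]$ satisfy

$$
\|(u_2-u_1)(t)\|_2\le\|(u_2-u_1)(0)\|_2\,\exp\int_0^t\big(1+\|\nabla u_1\|_\infty\big)\,ds. \tag{10}
$$

Indeed, the difference $\delta u=u_2-u_1$ solves

$$
\partial_t\delta u+v_2\cdot\nabla\delta u+\delta v\cdot\nabla u_1=(\delta\rho\,e_z-\nabla\delta P,\ \Delta\delta\rho).
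$$

Pair this with $\delta u$ and apply Gronwall's lemma. The pairing is legitimate: $v_i\in C^1_tL^2$, and $\rho_i$ solves the heat equation with source $-\operatorname{div}(v_i\rho_i)\in C_tH^{-1}$, so $\rho_i\in L^2_tH^1\cap H^1_tH^{-1}$.

**Smooth solutions.** Data in $H^\infty$ with $\operatorname{div}v_0=0$ generate a unique smooth solution on a maximal interval $[0,T^*)$, and

$$
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\|\nabla u\|_\infty\,dt=\infty. \tag{11}
$$

The proof is the same as for the Euler equations, since the buoyancy is linear and the diffusion has a favorable sign. Moser's inequality gives

$$
\frac d{dt}\|u\|_{H^m}^2\le C_m(1+\|\nabla u\|_\infty)\|u\|_{H^m}^2 ,
$$

both for (1) and for its Fourier truncations to $|\xi|\le n$, which are ordinary differential equations in $L^2$. The case $m=3$ gives a time interval, depending only on $\|u(0)\|_{H^3}$, on which the truncated solutions are uniformly Lipschitz. They are then bounded there in every $H^m$, and compactness gives a smooth solution. The same inequality gives (11).

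Axisymmetry means invariance under the rotations and reflections that fix the $z$-axis pointwise. These are symmetries of (1), so axisymmetry persists by uniqueness.

**Besov regularity.** For a smooth solution, put

$$
N(t)=\sum_{j\ge-1}\Big(2^{5j/2}\sup_{[0,t]}\|\Delta_jv\|_2+2^{j/2}\sup_{[0,t]}\|\Delta_j\rho\|_2\Big)+\int_0^t\|\rho\|_{B^{5/2}}\,ds,
$$

$$
V(t)=\int_0^t\big(1+\|\nabla v\|_\infty\big)\,ds .
$$

**Lemma 4.** $\quad N(t)\le CN(0)\,e^{CV(t)}$.

*Proof.* Let $R_j=[\Delta_j,v\cdot\nabla]$. Since $\operatorname{div}v=0$,

$$
\begin{aligned}
R_jF(x)&=\int h_j(x-y)\,\big(v(y)-v(x)\big)\cdot\nabla F(y)\,dy\\
&=\int(\nabla h_j)(x-y)\cdot\big(v(y)-v(x)\big)F(y)\,dy .
\end{aligned}
$$

We have $\||x|h_j\|_1\lesssim2^{-j}$ and $\||x|\nabla h_j\|_1\lesssim1$. It follows that

$$
\|R_j\Delta_kF\|_2\lesssim\min(1,2^{k-j})\,\|\nabla v\|_\infty\|\Delta_kF\|_2 .
$$

We use this bound for all blocks of $\rho$, and for the blocks of $v$ with $k\ge j-4$. For the remaining part $w=\sum_{k\le j-5}\Delta_kv$, the Fourier supports give

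$$
R_jw=\sum_{|l-j|\le2}\Delta_j(\Delta_lv\cdot\nabla w),\qquad\text{so}\qquad
\|R_jw\|_2\lesssim\|\nabla v\|_\infty\sum_{|l-j|\le2}\|\Delta_lv\|_2 .
$$

Summing geometric series, we obtain

$$
\sum_j\big(2^{5j/2}\|R_jv\|_2+2^{j/2}\|R_j\rho\|_2\big)\lesssim\|\nabla v\|_\infty\big(\|v\|_{B^{5/2}}+\|\rho\|_{B^{1/2}}\big). \tag{12}
$$

The $L^2$ estimates for the blocks of (1) read, with some absolute $c>0$,

$$
\frac d{dt}\|\Delta_j\rho\|_2+c\,4^j\|\Delta_j\rho\|_2\le\|\Delta_j\rho\|_2+\|R_j\rho\|_2,\qquad
\frac d{dt}\|\Delta_jv\|_2\le\|\Delta_j\rho\|_2+\|R_jv\|_2 .
$$

(The term $\|\Delta_j\rho\|_2$ on the right of the first inequality is needed only for $j=-1$.) Integrate in time, and sum the two inequalities over $j$ with the weights $2^{j/2}$ and $2^{5j/2}$ respectively. The first sum controls both $\rho$-terms of $N$, including $\int_0^t\|\rho\|_{B^{5/2}}$, which is the source term in the second sum. By (12),

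$$
N(t)\lesssim N(0)+\int_0^tV'(s)N(s)\,ds ,
$$

and Gronwall's lemma finishes the proof. ∎

## 6. Proof of the theorem

### The a priori bound

**Proposition 5.** *Let $(v,\rho)$ be a smooth axisymmetric solution on $[0,T]$ with $N(0)\le M$. Then*

$$
\sup_{[0,T]}\|\zeta\|_{3,1}\le C_M(1+T)^2\qquad\text{and}\qquad N(T)\le K .
$$

Here and in the proof, $C_M$ denotes constants depending only on $M$, and $K$ denotes finite constants depending only on $(M,T)$ and nondecreasing in $T$.

*Proof.* **Step 1: a good starting time.** By (6) and Lemma 4, $V'\le1+CMe^{CV}$. So there is $\tau=\tau(M)>0$ such that $V\le1$ and $N\le C_M$ on $[0,\min(\tau,T)]$. By (6) and (7), $\|\zeta\|_{3,1}\le C_M$ on this interval too. If $T\le\tau$, we are done.

Otherwise, since $\int_0^\tau\|\rho\|_{B^{5/2}}\,dt\le C_M$, there is $t_0\in[0,\tau]$ with $\|v(t_0)\|_{B^{5/2}}+\|\rho(t_0)\|_{B^{5/2}}\le C_M$. By (6) and (7),

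$$
\|\zeta(t_0)\|_{3,1}+\|g(t_0)\|_2+\|\omega(t_0)\|_2+\|\omega(t_0)\|_\infty+\|\nabla\rho(t_0)\|_\infty\le C_M .
$$

Proposition 3 now gives the stated bound on $\zeta$. From here on we work on $[t_0,T]$.

**Step 2: the vorticity is bounded.** By Lemma 1, $\|v^r/r\|_\infty\le K$. So (2) and Gronwall's lemma give

$$
\|\omega(t)\|_q\le K\Big(1+\int_{t_0}^t\|\nabla\rho\|_q\,ds\Big),\qquad q=2,\infty. \tag{13}
$$

Taking $q=2$ and using (8), we get $\|v\|_6\lesssim\|\nabla v\|_2=\|\omega\|_2\le K$.

Duhamel's formula for $\rho$ and the heat kernel bound $\|\nabla e^{t\Delta}F\|_\infty\lesssim t^{-3/4}\|F\|_6$ then give

$$
\|\nabla\rho(t)\|_\infty\le C_M+K\int_{t_0}^t(t-s)^{-3/4}\|\nabla\rho(s)\|_\infty\,ds .
$$

For $\lambda>0$, the finite quantity $Y=\sup_{[t_0,T]}e^{-\lambda t}\|\nabla\rho(t)\|_\infty$ thus satisfies $Y\le C_M+K\lambda^{-1/4}Y$. Taking $\lambda=(2K)^4$, we conclude that $\|\nabla\rho\|_\infty\le K$. Now (13) with $q=\infty$ gives $\|\omega\|_\infty\le K$.

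**Step 3: the velocity is Lipschitz.** By (5), (6) and Lemma 4, $\|\nabla\omega\|_3\lesssim N\le CMe^{CV}$. Lemma 2 therefore gives

$$
V'\le K(1+V)\quad\text{on }[t_0,T].
$$

Since $V(t_0)\le1$, we get $V(T)\le K$. Lemma 4 then gives $N(T)\le K$. ∎

### Existence, uniqueness and (a)

Uniqueness follows from (10).

For existence, let $u_n=(v_n,\rho_n)$ be the maximal smooth solution with data $\sum_{j\le n}\Delta_j(v_0,\rho_0)$. These data lie in $H^\infty$ and have divergence-free velocity. They are axisymmetric, because the kernels $h_j$ are radial. They are bounded in $B^{5/2}\times B^{1/2}$ and converge to $(v_0,\rho_0)$ in $L^2$.

By (6), $\int_0^T\|\nabla u_n\|_\infty\,dt\lesssim(1+T)N_n(T)$, where $N_n$ is the quantity $N$ for $u_n$. So Proposition 5 and (11) show that each $u_n$ is global, with $N_n(T)\le K$ uniformly in $n$.

By (10), the sequence $(u_n)$ is Cauchy in $C([0,T];L^2)$ for every $T$. Its limit $(v,\rho)$ is axisymmetric and has the prescribed data. It solves (1), because $v_n\otimes v_n$ and $v_n\rho_n$ converge in $C([0,T];L^1)$.

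By Fatou's lemma, the limit also satisfies $N(T)\le K$. In particular,

$$
\rho\in L^1(0,T;B^{5/2})\subset L^1(0,T;W^{1,\infty}).
$$

The finiteness of $N(T)$ also means that the series $\sum_j\Delta_jv$ and $\sum_j\Delta_j\rho$ converge uniformly on $[0,T]$, in $B^{5/2}$ and $B^{1/2}$ respectively. Their terms are continuous in time with values in these spaces, so the sums are too. This proves (3).

Finally, $v_n(t)\to v(t)$ in $H^1$ by interpolation. Hence the corresponding $\zeta_n(t)$ converge to $\zeta(t)$ almost everywhere along a subsequence, and the bound on $\|\zeta\|_{3,1}$ passes to the limit by Fatou's lemma. This proves (a).

### Proof of (b) and (c)

Let $X$ be one of the spaces $L^2$, $L^2\cap L^p$ or $\{F:(1+r^2)F\in L^2\}$, and suppose that $\rho_0\in X$. Translations are strongly continuous on $X$, and translation by $y$ has norm at most $2(1+|y|^2)$. Integrating against the heat kernel shows that $e^{t\Delta}$ is strongly continuous on $X$, and that

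$$
\|\nabla e^{t\Delta}F\|_X\le C_T\,t^{-1/2}\|F\|_X\qquad(0<t\le T).
$$

The velocity constructed above lies in $C([0,T];L^\infty)$. Hence the affine map

$$
\sigma\longmapsto e^{t\Delta}\rho_0-\int_0^t\operatorname{div}e^{(t-s)\Delta}(v\sigma)(s)\,ds
$$

acts on $C([0,T];X)$. For the norm $\sup_te^{-\lambda t}\|\sigma(t)\|_X$, its Lipschitz constant is $O(\lambda^{-1/2})$. Taking $\lambda$ large, we see that it has exactly one fixed point.

For $X=L^2$ this fixed point is $\rho$, by Duhamel's formula. The other two spaces embed in $L^2$, so their fixed points also equal $\rho$. Thus $\rho\in C([0,T];X)$ for every $T$, which proves (b) and (c). ∎
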